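\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Joint spectral radius, transcendence, decidability]
{Joint spectral radius, transcendence, and decidability of stability in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint spectral radius $r(\A)$ of a finite family $\A$ of real matrices is the largest exponential growth rate of products drawn from $\A$. Boundedness of these products is undecidable in general, and Blondel, Theys \& Tsitsiklis asked whether stability, meaning $r(\A)<1$, is decidable. The natural algorithm is obstructed, already for $2\times2$ matrices, by the existence of families whose joint spectral radius is attained by no finite product.

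We show that both stability and boundedness are decidable for families of $2\times2$ matrices with real algebraic entries which satisfy an open set condition on the projective line. The number of matrices and their determinants are unrestricted. This follows from a dichotomy: for such a family, either $r(\A)$ is transcendental, or it is attained by a finite product and there is an extremal polygonal norm. The proof associates an interval exchange to any aperiodic minimal set of extremal products, and rules it out by Mahler's method and a winding number argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and setting}

Let $\A=(A_1,\ldots,A_m)$, $m\ge2$, be a family of real square matrices of equal size. For a word $w=w_1\cdots w_n$ write $A_w=A_{w_1}\cdots A_{w_n}$ and $|w|=n$. The \emph{joint spectral radius} of Rota \& Strang \cite{rs} is
\begin{equation}\label{jsr}
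r(\A)=\inf_{n\ge1}\max_{|w|=n}\|A_w\|^{1/n}=\sup_w r(A_w)^{1/|w|}\,,
\end{equation}
where $r(A_w)$ is the usual spectral radius, and the second equality is due to Berger \& Wang \cite{bw}. The family is \emph{stable} if $r(\A)<1$, and \emph{bounded} if the set of all products $A_w$ is bounded.

Blondel \& Tsitsiklis \cite{bt} proved that boundedness of rational families is undecidable. The decidability of stability was posed as an open problem in \cite{btt}, and is still recorded as such in \cite{sll}. By (\ref{jsr}), each of the inequalities $r(\A)<1$ and $r(\A)>1$ can be confirmed by a finite computation when it holds, so the difficulty is to recognise that $r(\A)=1$.

One says that $\A$ has the \emph{finiteness property} if the supremum in (\ref{jsr}) is attained. Stability would be decidable if this always held, as Lagarias \& Wang \cite{lw} conjectured. However, there are counterexamples consisting of real $2\times2$ matrices \cite{btv,bm,hmst}, and in higher dimension a binary counterexample has recently been given by Li (see \cite[\S5]{survivor}). Two further results indicate that the planar case is delicate: the set of stable pairs of $2\times2$ matrices is not semialgebraic \cite{koz90}, and it is undecidable whether a family of $2\times2$ integer matrices has a zero product \cite{mortality}.

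To decide stability one needs the finiteness property only when the entries \emph{and} the joint spectral radius are algebraic. The aim of this article is to prove this for a large class of planar families, a class in which the finiteness conjecture itself is false.

\subsection{Statement of results}

An invertible $2\times2$ matrix acts on the projective line of row directions, and on the projective line of column directions.

\begin{defn}
A family $\A\in GL_2(\R)^m$ satisfies the \emph{open set condition} if there are a set $U$ of row directions and a set $U'$ of column directions, each a non-empty finite union of open intervals, such that $UA_1,\ldots,UA_m$ are pairwise disjoint subsets of $U$, and $A_1U',\ldots,A_mU'$ are pairwise disjoint subsets of $U'$.
\end{defn}

The condition is unaffected if each $A_i$ is multiplied by its own non-zero scalar. It holds on the open set of families satisfying the non-overlapping condition of Bochi \& Rams \cite{br}. It also holds for the continued fraction matrices $\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$, with $a$ ranging over any finite set of positive integers, and for the pairs
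\begin{equation}\label{standard}
\A_t=\left(\begin{pmatrix}1&1\\0&1\end{pmatrix},\ t\begin{pmatrix}1&0\\1&1\end{pmatrix}\right),\quad t>0\,,
\end{equation}
which provide the counterexamples of \cite{btv,hmst}.

Our main result is the following:

\begin{theorem}\label{main}
Suppose $\A\in GL_2(\R)^m$ has algebraic entries and satisfies the open set condition. The following are equivalent:
\begin{itemize}
\item[(i)] $r(\A)$ is an algebraic number,
\item[(ii)] $\A$ has the finiteness property,
\item[(iii)] there is a convex polygon $\Pi=-\Pi$ such that $\Pi A_i\subset r(\A)\Pi$ for all $i$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{decide}
There is an algorithm which, given $\A\in GL_2(\R)^m$ with algebraic entries satisfying the open set condition, determines whether $r(\A)$ is less than, equal to, or greater than $1$. In particular, stability and boundedness are decidable for these families.
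\end{theorem}

\begin{cor}
If $\A$ satisfies the open set condition and lacks the finiteness property, then $\A/r(\A)$ has a transcendental entry. In particular, if the pair $\A_t$ in (\ref{standard}) lacks the finiteness property, then $t$ or $r(\A_t)$ is transcendental.
\end{cor}

\begin{remark}
We do not settle the decision problems for planar families with overlaps. Nor do we determine whether the transcendental alternative in Theorem \ref{main} actually occurs. The proof that our algorithm halts gives no bound on its running time.
\end{remark}

\subsection{Relation with previous results}

For discrete-time planar systems, the earlier decidability results that we know of come from classes where the finiteness property always holds. These include pairs of binary matrices \cite{jb}, pairs of sign matrices \cite{cgsz}, non-negative pairs in $SL_2(\Z)$ \cite{ps}, and several regions in the classification of Laskawiec \cite{lask}. The invariant polytope algorithm of Guglielmi \& Protasov \cite{gp}, whose construction we use in \S\ref{polygonsection}, presupposes an optimal finite product.

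The geometric starting point is a non-crossing property of extremal orbits, which goes back to Bousch \& Mairesse \cite{bm}. Bochi \& Rams \cite{br} used it to prove that optimizing measures of dominated non-overlapping families have zero entropy. We use it to produce an interval exchange, on an arbitrary number of intervals.

The closest arithmetic result is due to Laurent \& Nogueira \cite{ln}: a contracted rotation with algebraic parameters has rational rotation number. Their maps are affine, and the proof rests on the transcendence of values of Hecke--Mahler series. Here the renormalisation is a non-linear map on tuples of matrices, and we work directly with the auxiliary polynomial of Mahler's method (see \cite{nishioka}). The deformation in \S\ref{deformsection} is analogous to shearing along a geodesic lamination \cite{bonahon}.

\subsection{Organisation of article}

Section \ref{prelimsection} collects standard facts. Section \ref{calibsection} introduces calibrated orbits and states Theorem \ref{periodic}, that all their minimal sets are periodic. This is proved by contradiction in Sections \ref{ietsection}--\ref{windingsection}. Section \ref{ietsection} constructs an interval exchange, Section \ref{mahlersection} contains the arithmetic argument, and Section \ref{selfsimsection} deduces that the exchange is self-similar. Section \ref{deformsection} finds an analytic curve in the Zariski closure of its renormalisations, and Section \ref{windingsection} shows that this curve winds too much to lie there. Theorems \ref{main} and \ref{decide} are deduced in Section \ref{polygonsection}.

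\section{Preliminaries}\label{prelimsection}

\subsection{Words and subshifts}

Subshifts are two-sided, and $\LL(X)$ denotes the set of words occurring in the subshift $X$. A \emph{morphism} $\theta$ assigns a non-empty word to each letter, and $\theta(X)$ is the subshift of all shifts of images of points of $X$. If $\mu$ is a shift-invariant probability measure, and $M$ is a tuple of invertible complex $2\times2$ matrices indexed by the alphabet, its \emph{Lyapunov exponent} is
\begin{equation}\label{lyap}
G_\mu(M)=\inf_{n\ge1}\frac1n\sum_{|w|=n}\mu[w]\log\|M_w\|\,.
\end{equation}

\begin{lemma}\label{domlemma}
Let $\Sigma$ be the subshift of a primitive substitution on $k$ letters, and $\mu$ its unique invariant probability measure. Write $G=G_\mu$ and $D(M)=\sum_a\mu[a]\log|\det M_a|$.
\begin{itemize}
\item[(a)] $G$ is plurisubharmonic on $GL_2(\C)^k$.
\item[(b)] The set $\D=\{2G>D\}$ is open, and $G$ is real-analytic on $\D$.
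\item[(c)] For $M\in\D$ there is an invariant field of row directions $e_M(x)$, $x\in\Sigma$. It is continuous in $(M,x)$, and real when $M$ is real.
\end{itemize}
\end{lemma}
\begin{proof}
Taking $n=2^j$ in (\ref{lyap}) expresses $G$ as a decreasing limit of plurisubharmonic functions. The uniform subadditive ergodic theorem for primitive substitutions \cite{lenz} says that $|w|^{-1}\log\|M_w\|\to G(M)$ as $|w|\to\infty$ in $\LL(\Sigma)$, and likewise $|w|^{-1}\log|\det M_w|\to D(M)$. So $M\in\D$ if and only if the ratio of the singular values of $M_w$ grows uniformly exponentially. This is equivalent to the existence of a dominated splitting \cite{bg}. Such splittings persist under perturbation and vary continuously, and their exponents are real-analytic \cite{ruelle}.
\end{proof}

\subsection{Heights and generic sequences}

Let $\F\subset\C$ be a number field, and $h$ the absolute logarithmic Weil height on affine space over $\F$ (see \cite{bogu}). Products of $n$ matrices from a fixed finite set over $\F$ have height $O(n)$. A fixed rational function over $\F$ takes a value of height $O(h(z)+1)$ at $z$. For a polynomial $P$ over $\F$, \emph{Liouville's inequality} states that
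\begin{equation}\label{liouville}
P(z)\ne0\quad\Longrightarrow\quad\log|P(z)|\ge-[\F:\Q]\,(\deg P)\,h(z)-O_P(1)\,.
\end{equation}

A sequence of $\F$-points of an irreducible variety $V$ is \emph{generic in $V$} if each proper subvariety contains only finitely many of its terms. Every sequence of $\F$-points has a subsequence which is generic in some $V$: take a minimal closed set containing infinitely many terms. This $V$ is defined over $\F$. By a diagonal argument, a Zariski dense set of $\F$-points of $V$ contains a generic sequence.

\section{Calibrated orbits}\label{calibsection}

From here until \S\ref{finalsubsection}, the family $\A$ satisfies the open set condition, has entries in a real number field $\F$, and has $r(\A)=1$. The sets $UA_w$ with $|w|=n$ are disjoint finite unions of intervals, so
\begin{equation}\label{atmosttwo}
\text{each direction lies in $\overline UA_w$ for at most two words $w$ of length $n$.}
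\end{equation}
The same holds for the sets $A_w\overline{U'}$.

\begin{lemma}\label{normlemma}
The family $\A$ is irreducible. There is a norm on row vectors with $\|A_i\|\le1$ for all $i$, and $\delta:=\max_i|\det A_i|<1$.
\end{lemma}
\begin{proof}
Suppose all $A_i$ fix a row direction $e$, and hence the column direction $e'$ which it annihilates. By (\ref{atmosttwo}), $e\notin\overline U$ and $e'\notin\overline{U'}$. The matrix $A_1$ has real eigenvalues, and has infinite projective order because $UA_1\subsetneq U$. So under iteration of $A_1$, either $e$ or $e'$ attracts all directions with at most one exception. This contradicts the invariance of $U$ or $U'$.

Irreducibility gives the norm \cite{barabanov,bw}. If $|\det A_i|=1$ then $A_i$ is an isometry, so preserves a smooth positive measure on the projective line. Then $UA_i$ has full measure in $U$, leaving no room for the other images.
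\end{proof}

We fix any such \emph{extremal} norm, and give column vectors the dual norm.

\begin{defn}
Let $\NN$ be the compact set of pairs $y=(u,v)$, with $u$ a row and $v$ a column, such that $\|u\|=\|v\|=uv=1$. A \emph{calibrated orbit} is a sequence $(\omega_n,y_n)_{n\in\Z}$ of letters $\omega_n$ and points $y_n=(u_n,v_n)\in\NN$ with
$$u_nA_{\omega_n}=u_{n+1}\,,\qquad A_{\omega_n}v_{n+1}=v_n\,.$$
A \emph{calibrated half-orbit} is defined in the same way for $n\ge0$.
\end{defn}

A sequence $\omega$ underlies a calibrated orbit if and only if $\|A_w\|=1$ for all its subwords $w$. For the `if' direction, choose unit vectors with $uA_wv=1$ for long central subwords $w$, and pass to a limit. By (\ref{jsr}) such sequences exist. So the calibrated orbits form a non-empty compact shift-invariant set. The core of the article is the following:

\begin{theorem}\label{periodic}
Every minimal set of calibrated orbits is finite.
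\end{theorem}

\begin{notation}
For $y=(u,v)\in\NN$ let $F(y)\in SL_2(\R)$ have rows $u$ and $v^\perp=(-v_2,v_1)$. For $y,y'\in\NN$ write
$$\alpha(y,y')=\det(u,u')\,,\qquad\beta(y,y')=\det(v,v')\,.$$
\end{notation}

Direct computation gives
\begin{equation}\label{frames}
F(y')F(y)^{-1}=\begin{pmatrix}u'v&\alpha(y,y')\\-\beta(y,y')&uv'\end{pmatrix},
\end{equation}
and taking determinants yields the \emph{non-crossing inequality}
\begin{equation}\label{noncross}
\alpha(y,y')\beta(y,y')=1-(u'v)(uv')\ge0\,.
\end{equation}
If a calibrated orbit reads the word $w$ between times $0$ and $n$, then
\begin{equation}\label{diagonal}
F(y_0)A_w=\diag(1,\det A_w)F(y_n)\,.
\end{equation}
If a second orbit reads the same word, then
\begin{equation}\label{contract}
\alpha(y_n,y_n')=\det A_w\cdot\alpha(y_0,y_0')\,,\qquad
\beta(y_0,y_0')=\det A_w\cdot\beta(y_n,y_n')\,,
\end{equation}
so both quantities are $O(\delta^n)$. In particular, $\omega$ determines its calibrated orbit up to the sign change $y_n\mapsto-y_n$.

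\begin{lemma}\label{injective}
In an infinite minimal set of calibrated orbits, each orbit is determined by its point $y_0$.
\end{lemma}
\begin{proof}
Fix rows $\xi_1,\xi_2$ with distinct directions in $U$. Then $\max_i|\xi_iv|$ is bounded below for unit $v$. By (\ref{diagonal}),
$$\xi_iA_{\omega_{n-j}}\cdots A_{\omega_{n-1}}=(\xi_iv_{n-j})u_n+O(\delta^j)\,.$$
Hence the direction $[u_n]$ lies in $\overline U$ for every calibrated orbit. Similarly $[v_n]\in\overline{U'}$.

If $[u_0]\in\partial U$ throughout the minimal set, then by (\ref{atmosttwo}) it reads at most $2\,\#\partial U$ words of each length, so is finite. Thus the open condition $[u_0]\in U$ holds somewhere. By minimality and the invariance of $U$, it holds everywhere. So $\omega_{-1}$ is the unique $i$ with $[u_0]\in UA_i$, and inductively $u_0$ determines the past. In the same way $v_0$ determines the future.
\end{proof}

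\section{The induced interval exchange}\label{ietsection}

In Sections \ref{ietsection}--\ref{windingsection} we suppose that Theorem \ref{periodic} is false.

\subsection{Convex exchanges}

Fix $\eta>0$ such that, on any subset of $\NN$ of diameter at most $2\eta$, the arguments of $u$ and $v$ vary by less than $\pi/2$. On such a set $|y-y'|=O(|\alpha|+|\beta|)$. By (\ref{noncross}) the function $\arg u+\arg v$ is injective there, and we use it to order the set. Thus $y\le y'$ if and only if $\alpha(y,y')\ge0$ and $\beta(y,y')\ge0$.

\begin{defn}
A \emph{convex exchange} consists of a Cantor set $Y\subset\NN$ of diameter at most $\eta$, a partition into clopen intervals $Y_1<\cdots<Y_k$, and non-empty products $M_1,\ldots,M_k$ of the $A_i$ with positive determinant, such that
$$T(u,v)=(uM_a,M_a^{-1}v)\quad\text{for }(u,v)\in Y_a$$
defines a minimal homeomorphism of $Y$, and each $TY_a$ is an interval of $Y$.
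\end{defn}

By (\ref{contract}), $T$ is increasing on each $Y_a$, and a point is determined by its itinerary. So $(Y,T)$ is conjugate to a minimal subshift $\Sigma\subset\{1,\ldots,k\}^\Z$ with no periodic points.

\begin{lemma}
There exists a convex exchange.
\end{lemma}
\begin{proof}
Extend an infinite minimal set of calibrated orbits by signs $s_n=\pm1$ with $s_{n+1}=s_n\operatorname{sign}\det A_{\omega_n}$, and take a minimal subset of the extension. This is an infinite, finite-to-one extension of a subshift, hence a Cantor set. Choose a non-empty clopen subset on which $s_0$ is constant and $y_0$ varies by at most $\eta$. Lemma \ref{injective} identifies it with a set $Y\subset\NN$.

The first return map $T$ is a minimal homeomorphism of $Y$. The return word is locally constant, and its matrix has positive determinant. A clopen subset of $Y$ is a finite union of intervals, so we may partition $Y$ into intervals with constant return word. On each of them $T$ is increasing with clopen image, so a further finite subdivision makes all the images intervals.
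\end{proof}

We fix a convex exchange with $k$ as small as possible, and a $T$-invariant probability measure $\nu$. This measure is non-atomic and fully supported. Let $y_*=\min Y$.

\subsection{Rauzy induction}\label{rauzysubsection}

The map $y\mapsto\nu[y_*,y]$ takes $T$ to an ordinary interval exchange with lengths $\nu(Y_a)$ and the same language. By minimality, $k\ge2$ and its permutation is irreducible.

Let $TY_b$ be the rightmost image interval, so that $b\ne k$. A step of \emph{Rauzy induction} removes the smaller of $Y_k$ and $TY_b$, and takes the first return map to what remains. This is again a convex exchange. If $Y_k=TY_b$ it would have $k-1$ intervals, so this case never arises. We obtain convex exchanges on initial intervals $Y=Y^{(0)}\supset Y^{(1)}\supset\cdots$, with subshifts $\Sigma^{(j)}$ on $k$ letters, and $\nu(Y^{(j+1)})\ge\nu(Y^{(j)})/2$.

When Rauzy induction can be continued indefinitely, the exchange satisfies Keane's condition (its discontinuities have infinite disjoint orbits), and the inducing intervals shrink to a point; see \cite{rauzy} or \cite[\S\S3--5]{viana}. Consequently
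\begin{equation}\label{complexity}
\bigcap_jY^{(j)}=\{y_*\}\,,\qquad\#\{w\in\LL(\Sigma):|w|=n\}=(k-1)n+1\,.
\end{equation}

Up to relabelling, the return words of one step are given by the morphism $b\mapsto bk$ or by $k\mapsto bk$, the other letters being fixed. The first case occurs exactly when $b$ is always followed by $k$. For either morphism, the image of a two-sided sequence can be parsed in only one way. It follows that if $\theta$ is the morphism given by the return words to $Y^{(j)}$, then
\begin{equation}\label{parse}
\Sigma^{(j)}=\{x:\theta(x)\in\Sigma\}\,.
\end{equation}
Moreover the subshift and permutation at any stage determine those at all later stages. They also determine the order on the subshift: two itineraries are compared at their first disagreement in the future, or failing that in the past.

\subsection{Edges and corners}

By induction, the points whose last $n$ letters spell a given word form an interval. The words of length $n+1$ correspond to the common refinement of this partition with $Y_1,\ldots,Y_k$. Hence
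\begin{equation}\label{increment}
\text{the number of words increases by at most $k-1$ with each unit of length.}
\end{equation}
Equality means that each of the $k-1$ divisions between the $Y_a$ falls inside one of these intervals. The same applies with time reversed.

A \emph{gap} is a pair $\gamma=(y,y')$ of consecutive points $y<y'$ of $Y$. It is an \emph{edge} of \emph{size} $\alpha(y,y')$ if $v=v'$, and a \emph{corner} of size $\beta(y,y')$ if $u=u'$. These correspond to edges and corners of the unit ball.

By (\ref{complexity}) we always have equality in (\ref{increment}). So each gap separating two of the $Y_a$ has endpoints with the same past, and is a corner by (\ref{contract}). Similarly each gap separating two of the $TY_a$ is an edge. We call these $2k-2$ gaps \emph{primary}.

The endpoints of any gap $\gamma$ have different futures or different pasts. Accordingly, $\gamma$ is a corner $T^{-j}\gamma^\circ$ or an edge $T^j\gamma^\circ$, for a unique primary gap $\gamma^\circ$ and a unique \emph{age} $j\ge0$. If $w(\gamma)$ is the word of length $j$ read between the two gaps, then by (\ref{contract}) the sizes satisfy
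\begin{equation}\label{sizes}
s(\gamma)=s(\gamma^\circ)\det M_{w(\gamma)}\,.
\end{equation}
By minimality, every non-empty clopen interval contains an edge and a corner. Put
\begin{equation}\label{shears}
H_\gamma=\begin{pmatrix}1&s(\gamma)\\0&1\end{pmatrix}\text{ for an edge,}\qquad
H_\gamma=\begin{pmatrix}1&0\\-s(\gamma)&1\end{pmatrix}\text{ for a corner.}
\end{equation}
Products over gaps are ordered with later gaps on the left. They are defined as limits over finite subsets, which exist whenever the sizes are summable.

\begin{lemma}\label{productlemma}
For $y\in Y$ we have $F(y)=\big(\prod_{\gamma\subset[y_*,y]}H_\gamma\big)F(y_*)$.
\end{lemma}
\begin{proof}
The $O(n)$ gaps of age less than $n$ cut $Y$ into intervals on which the letters $x_{-n},\ldots,x_{n-1}$ are constant. Across each such interval $F$ changes by a factor $I+O(\delta^n)$. Across a gap $\gamma$ it changes by the factor $H_\gamma$, by (\ref{frames}). Now let $n\to\infty$.
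\end{proof}

\subsection{Isolation}

\begin{lemma}\label{isolation}
There is $N_0$ with the following property. If $\|M_w\|=1$ for all subwords $w$ of $x\in\{1,\ldots,k\}^\Z$, and all subwords of length $N_0$ belong to $\LL(\Sigma)$, then $x\in\Sigma$.
\end{lemma}
\begin{proof}
Let $\Sigma'\supset\Sigma$ be the subshift of all such $x$. Each $x\in\Sigma'$ has a calibrated sequence $(y_j)$ for the matrices $M_{x_j}$, unique up to sign. By (\ref{contract}), each $(y_j,y_{j+1})$ is within $O(\delta^{N_0/2})$ of $\pm(y,Ty)$ for some $y\in Y_{x_j}$. Since $Y$ and $-Y$ are disjoint, for large $N_0$ the sign is independent of $j$, and we choose it to be $+$.

Then $y_0$ is close to $Y_{x_0}$ and to $TY_{x_{-1}}$. So $y_0$ determines $x_0$ and $x_{-1}$, and inductively all of $x$. Order $\Sigma'$ by means of $y_0$. The sets $\{x_0=a\}$ and $\{x_{-1}=a\}$ are intervals, and the shift is an increasing bijection from the first to the second. Thus (\ref{increment}) holds for $\Sigma'$, and (\ref{complexity}) forces $\Sigma'=\Sigma$.
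\end{proof}

\section{A vanishing theorem for Lyapunov exponents}\label{mahlersection}

\subsection{The auxiliary polynomial}

\begin{lemma}\label{mahler}
Let $(z_n)$ be a sequence of non-zero $\F$-points, generic in $V$. Suppose that $|z_n|=O(\eps_n)$ and $h(z_n)=O(\log(1/\eps_n))$, where $\eps_n\to0$. Let $f=\sum f_{\mathbf i}z^{\mathbf i}$ be holomorphic near $0$, and suppose that
\begin{equation}\label{flat}
\sum_{|\mathbf i|<S}\varphi(f_{\mathbf i})z_n^{\mathbf i}=O(\eps_n^S)\quad\text{as }n\to\infty
\end{equation}
for every $S\ge1$ and every $\Q$-linear map $\varphi:\C\to\Q$. Then for infinitely many $n$, the function $f$ vanishes on a neighbourhood of $z_n$ in $V(\C)$.
\end{lemma}
\begin{proof}
Note that $0\in V$ and $d=\dim V\ge1$. For large $n$ the point $z_n$ is smooth, so the normalisation $\widetilde V\to V$ is an isomorphism near it. The normalisation is finite, so along a subsequence the lifts of $z_n$ converge to a point $o$ above $0$. After enlarging $\F$ we may assume $o$ is $\F$-rational. It suffices to show that $f$ vanishes near $o$ on $\widetilde V(\C)$.

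Let $\mathcal O$ be the local ring of $\widetilde V$ at $o$ over $\F$. Let $\mathfrak a$ be the ideal generated by the coordinate functions, which is primary to the maximal ideal. The completion $\widehat{\mathcal O}$ is a domain of dimension $d$, by Zariski's theorem on the analytic irreducibility of normal varieties \cite[Ch.~VIII, \S13]{zs}.

Suppose $f$ does not vanish near $o$. Then its image in some $(\mathcal O/\mathfrak a^S)\otimes_\F\C$ is non-zero. So there is an $\F$-linear $\varphi:\C\to\F$ for which $g=\sum\varphi(f_{\mathbf i})z^{\mathbf i}$ is non-zero in $\widehat{\mathcal O}$. Expanding $\varphi$ in a $\Q$-basis of $\F$ shows that it satisfies (\ref{flat}). As $\widehat{\mathcal O}$ is a domain,
$$\dim_\F\widehat{\mathcal O}/(g,\mathfrak a^S)=O(S^{d-1})\,.$$
On the other hand, polynomials of degree at most $q$ give a space of functions on $V$ of dimension at least $q^d/d!$. Fix an integer $\Lambda$ and put $S=\Lambda q$. For large $q$ there is therefore a polynomial $P$ over $\F$, of degree at most $q$ and not identically zero on $V$, which lies in $(g,\mathfrak a^S)$.

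Since $\mathcal O/\mathfrak a^S=\widehat{\mathcal O}/\mathfrak a^S\widehat{\mathcal O}$, this $P$ belongs to the ideal of $\mathcal O$ generated by $\mathfrak a^S$ and the truncation of $g$ below degree $S$. Elements of $\mathcal O$ are bounded near $o$, so $P(z_n)=O(\eps_n^{\Lambda q})$. By genericity $P(z_n)\ne0$ for large $n$. This contradicts (\ref{liouville}) if $\Lambda$ was chosen large enough.
\end{proof}

\subsection{Application to matrix products}

The next result says that a pattern which $\Sigma$ follows for longer and longer times, at larger and larger scales, must be exactly extremal.

\begin{prop}\label{vanishing}
Let $X$ be a minimal subshift whose set of letters is $\B$, and let $\mu$ be an invariant probability measure on $X$. Let $\theta_n$ be morphisms such that
\begin{itemize}
\item[(1)] $L_n\le|\theta_n(b)|\le CL_n$ for all $b\in\B$, where $L_n\to\infty$,
\item[(2)] for each $w\in\LL(X)$ we have $\theta_n(w)\in\LL(\Sigma)$ for all large $n$.
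\end{itemize}
Write $N^{(n)}=(M_{\theta_n(b)})_{b\in\B}$. Then:
\begin{itemize}
\item[(a)] If $(N^{(n)})$ is generic in $V$, then for infinitely many $n$ the function $G_\mu$ vanishes on a neighbourhood of $N^{(n)}$ in $V(\C)$.
\item[(b)] For infinitely many $n$ we have $\theta_n(X)=\Sigma$.
\end{itemize}
\end{prop}
\begin{proof}
Put $\eps_n=\delta^{L_n}$ and $E=\diag(1,0)$.

\emph{Step 1: a change of basis.} For $bb'\in\LL(X)$, consider the points $y\in Y$ whose past ends with $\theta_n(b)$ and whose future begins with $\theta_n(b')$. They lie within $O(\eps_n)$ of each other. Choose a rational matrix $Q_{bb'}^{(n)}$ of height $O(L_n)$ which is within $O(\eps_n)$ of $F(y)$ for all of them. For tuples $N,Q$ of invertible matrices, and $e=bb'b''\in\LL(X)$, define
\begin{equation}\label{zdef}
Z_e=Q_{bb'}N_{b'}Q_{b'b''}^{-1}-E\,.
\end{equation}
Let $Z^{(n)}$ be the tuple obtained from $(N^{(n)},Q^{(n)})$. It is non-zero, has height $O(L_n)$, and is $O(\eps_n)$ by (\ref{diagonal}).

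Pass to a subsequence along which $(N^{(n)},Q^{(n)})$ is generic in a variety $W$. Then $Z^{(n)}$ is generic in the Zariski closure $V'$ of the image of $W$ under (\ref{zdef}).

\emph{Step 2: the exponent as a power series.} For $x\in X$ write $e_j=x_{j-1}x_jx_{j+1}$. For small $Z$, the matrix $E+Z_e$ acts on row directions $(1,\zeta)$ by
$$\zeta\mapsto\frac{(Z_e)_{12}+\zeta(Z_e)_{22}}{1+(Z_e)_{11}+\zeta(Z_e)_{21}}\,.$$
This maps the unit disc into itself with derivative $O(|Z|)$. Composing these maps along $\ldots,e_{-2},e_{-1}$ gives an invariant direction $(1,\zeta(Z,x))$. Define
$$\psi(Z,x)=\log\big(1+(Z_{e_0})_{11}+\zeta(Z,x)(Z_{e_0})_{21}\big)\,,\qquad f(Z)=\int\psi(Z,x)\,d\mu(x)\,.$$
Then $f$ is holomorphic near $0$. The determinants of the $E+Z_e$ are small, so the invariant direction carries the larger exponent. Hence $\operatorname{Re}f(Z)=G_\mu(N)$ whenever $Z$ is small and given by (\ref{zdef}).

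The Taylor polynomial $\psi_S$ of $\psi$ of degree less than $S$ has rational coefficients. It depends on $x$ only through the word $w=x_{-S-1}\cdots x_1$. So the left side of (\ref{flat}) is
\begin{equation}\label{taylorsum}
\sum_{w\in\LL(X),\ |w|=S+3}\varphi(\mu[w])\,\psi_S(Z^{(n)},w)\,.
\end{equation}

\emph{Step 3: a coboundary.} Fix $w$ as above. For large $n$ some $T$-orbit reads $\theta_n(w)$. For $-S\le j\le1$, let $u_j$ be its row vector at the start of the block $\theta_n(x_j)$, and write
$$u_j=a_j\,(1,\zeta_j)\,Q^{(n)}_{x_{j-1}x_j}\,.$$
Then $a_j=1+O(\eps_n)$, $\zeta_j=O(\eps_n)$, and $a_{j+1}(1,\zeta_{j+1})=a_j(1,\zeta_j)(E+Z^{(n)}_{e_j})$. By the contraction in Step 2,
$$\psi_S(Z^{(n)},w)=\log a_1-\log a_0+O(\eps_n^S)\,.$$
Since $\|u_j\|=1$, we have $a_j=\|(1,\zeta_j)Q^{(n)}_{x_{j-1}x_j}\|^{-1}$. For $j=0,1$, the number $\zeta_j$ is within $O(\eps_n^S)$ of the image of $0$ under the maps indexed by $e_{j-S},\ldots,e_{j-1}$. Thus there is a function $\Phi_n$ on words of length $S+2$ such that
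$$\psi_S(Z^{(n)},w)=\Phi_n(x_{-S}\cdots x_1)-\Phi_n(x_{-S-1}\cdots x_0)+O(\eps_n^S)\,.$$
The identities $\sum_b\mu[bw']=\sum_b\mu[w'b]$ are preserved by $\varphi$. So the terms involving $\Phi_n$ cancel in (\ref{taylorsum}), and (\ref{flat}) holds.

\emph{Step 4: conclusion.} By Lemma \ref{mahler}, for infinitely many $n$ the function $f$ vanishes on $V'$ near $Z^{(n)}$. Hence $G_\mu(N)$ vanishes on $W$ near $(N^{(n)},Q^{(n)})$. The projection $W\to V$ is dominant, so is a submersion at this point for large $n$. This proves (a).

For (b), pass to a generic subsequence and apply (a) to get $G_\mu(N^{(n)})=0$ infinitely often. All norms in (\ref{lyap}) are at most $1$, and $\mu$ has full support, so $\|M_{\theta_n(w)}\|=1$ for \emph{every} $w\in\LL(X)$. For large $n$, Lemma \ref{isolation} gives $\theta_n(X)\subset\Sigma$, and equality follows by minimality.
\end{proof}

\section{The interval exchange is self-similar}\label{selfsimsection}

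\begin{lemma}\label{powers}
There is an integer $R$ such that two occurrences of the same word of length $n$, in any point of $\Sigma$, are more than $n/R$ apart.
\end{lemma}
\begin{proof}
Otherwise there are non-empty words $w_n$ with $w_n^n\in\LL(\Sigma)$. As $\Sigma$ has no periodic point, $|w_n|\to\infty$. Proposition \ref{vanishing}(b), with a one-letter alphabet, then shows that $\Sigma$ is periodic, a contradiction.
\end{proof}

\begin{lemma}\label{recurrence}
There are an infinite set $\mathcal I\subset\mathbb N$ and constants $C_1,C_2,\ldots$ such that, for $n\in\mathcal I$ and $S\ge1$, each word of $\LL(\Sigma)$ of length $Sn$ occurs in each word of $\LL(\Sigma)$ of length $C_Sn$.
\end{lemma}
\begin{proof}
Fix $x\in\Sigma$ and $n\ge1$. Call a word \emph{special} if it has more than one right extension in $\LL(\Sigma)$, and call $j\in\Z$ \emph{marked} if $x_{j-n}\cdots x_{j-1}$ is special. By (\ref{complexity}) there are at most $k-1$ special words of length $n$. Among any $kn+1$ consecutive positions some word of length $n$ recurs. One of these positions must be marked, since $x$ is not eventually periodic.

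Cut $x$ into blocks by starting at a marked position, and passing from each cut $j$ to the first marked position $j'\ge j+n$. The blocks have lengths between $n$ and $(k+1)n$. A block is determined by the special word preceding it, together with the letters at the marked positions in $[j,j+n)$. By Lemma \ref{powers} there are at most $(k-1)R$ such positions. So the number of distinct blocks is bounded independently of $n$.

Thus a tail of $x$ equals $\theta_n(x^{(n)})$, where $x^{(n)}$ is a one-sided sequence over a fixed finite alphabet. Let $x^{(n)}$ converge along a subsequence, and let $X$ be a minimal subshift all of whose words occur in the limit. Proposition \ref{vanishing}(b) gives $\Sigma=\theta_n(X)$ for $n$ in an infinite set $\mathcal I$. The lemma follows because each word of $X$ of length $S+1$ occurs with bounded gaps.
\end{proof}

\begin{prop}\label{selfsimilar}
The subshifts and permutations produced by Rauzy induction are eventually periodic.
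\end{prop}
\begin{proof}
Let $I_t$ be the initial interval of points sharing their first $t$ letters with $y_*$. By Lemmas \ref{powers} and \ref{recurrence}, $\nu(I_t)\le R/t$ for all $t$, and $\nu(I_n)\ge1/(C_1n)$ for $n\in\mathcal I$.

For $n\in\mathcal I$ let $j_n$ be the least $j$ with $Y^{(j)}\subset I_n$. Then $\nu(Y^{(j_n)})\ge1/(2C_1n)$. Fixing $S>2RC_1$, we get $I_{Sn}\subset Y^{(j_n)}\subset I_n$. So the return words to $Y^{(j_n)}$ have lengths between $n/R$ and $C_Sn$. Let $\theta_n$ be the morphism they define.

Pass to a subsequence along which the permutations are equal and some points $x^{(n)}\in\Sigma^{(j_n)}$ converge. Let $X$ be a minimal subshift in the orbit closure of the limit. By Proposition \ref{vanishing}(b) and (\ref{parse}), $X\subset\Sigma^{(j_n)}$ for infinitely many $n$, and equality holds by minimality. So two different stages have the same subshift and permutation, and the result follows from \S\ref{rauzysubsection}.
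\end{proof}

\begin{notation}
Replacing $Y$ by some $Y^{(j)}$, we assume that the induction is periodic. Let $Y^{[n]}$ be the exchange obtained after $n$ periods, and $\sigma$ the morphism given by the return words to $Y^{[1]}$. Each $Y^{[n]}$ is coded by the same ordered subshift $\Sigma$, and has matrices
$$M^{[n]}=(M_{\sigma^n(1)},\ldots,M_{\sigma^n(k)})\,.$$
Let $(B_0)_{ab}$ be the number of occurrences of $b$ in $\sigma(a)$.
\end{notation}

The matrix $B_0$ is invertible, since each Rauzy step has an invertible incidence matrix. It is primitive, since $|\sigma^n(a)|\to\infty$ and $\Sigma$ is minimal. So Lemma \ref{domlemma} applies to $\Sigma$, and we adopt its notation $\mu,G,D,\D$. The letter frequencies $\mu[a]$ form a left eigenvector of $B_0$ for its Perron eigenvalue $\lambda>1$.

\section{Deforming the edges and corners}\label{deformsection}

\subsection{The parameters}

Let $p=(d,\xi)$, where $d\in\C^k$ is indexed by letters and $\xi\in\C^{2k-2}$ by primary gaps. Write $d_w$ for the product of the $d_a$ along a word $w$. In imitation of (\ref{sizes}), give each gap the size $s(\gamma)=\xi_{\gamma^\circ}d_{w(\gamma)}$. If these sizes are summable, then (\ref{shears}) defines a continuous function
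$$F_p(y)=\Big(\prod_{\gamma\subset[y_*,y]}H_\gamma\Big)F(y_*)\,.$$
We define the tuple $\Psi(p)$ by
\begin{equation}\label{psidef}
\Psi_a(p)=F_p(y)^{-1}\diag(1,d_a)F_p(Ty)\,,\qquad y=\min Y_a\,.
\end{equation}
The map $\Psi$ is holomorphic on the unit polydisc.

If $d_a\ne0$ then (\ref{psidef}) holds for \emph{all} $y\in Y_a$. Indeed $T$ is an increasing bijection from the gaps inside $Y_a$ to the gaps inside $TY_a$, and
$$H_{T\gamma}=\diag(1,d_a)^{-1}H_\gamma\diag(1,d_a)\,.$$

Let $p_n$ consist of the determinants of $M^{[n]}$ and the sizes of the primary gaps of $Y^{[n]}$. Since $\min Y^{[n]}=y_*$, Lemma \ref{productlemma} and (\ref{diagonal}) give
$$M^{[n]}=\Psi(p_n)\,.$$
Each primary gap of $Y^{[n+1]}$ is a gap of $Y^{[n]}$, whose position in $\Sigma$ is independent of $n$. So by (\ref{sizes}), taking logarithms coordinatewise,
$$\log p_{n+1}=B\log p_n\,,\qquad B=\begin{pmatrix}B_0&0\\B_1&B_2\end{pmatrix}.$$
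Here $B$ is a non-negative integer matrix, and $B_2$ is the matrix of a self-map of the set of primary gaps.

Replacing the period by a multiple, we may assume that $B_2^2=B_2$, and that all points of $Y^{[1]}$ have the same letters $x_{-1}$ and $x_0$. By (\ref{contract}), all coordinates of $p_n$ are then $O(e^{-c\lambda^n})$ for some $c>0$. The eigenvalue $\lambda$ of $B$ is simple and dominant. Hence for some $1<\kappa<\lambda$, exceeding the moduli of the other eigenvalues,
\begin{equation}\label{asymp}
\log p_n=-\lambda^n\ell+\rho_n\,,\qquad B\ell=\lambda\ell\,,\qquad\rho_n=B^n\rho_0=O(\kappa^n)\,,
\end{equation}
and all coordinates of $\ell$ are strictly positive. The sum $\sum_a\mu[a](\rho_n)_a$ over letters is a constant multiple of $\lambda^n$, so by (\ref{asymp})
\begin{equation}\label{zeromean}
\sum_a\mu[a](\rho_n)_a=0\,.
\end{equation}

\subsection{A curve in the Zariski closure}

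Let $V_*$ be the Zariski closure of $\{M^{[n]}:n\ge0\}$.

\begin{lemma}\label{raylemma}
There is $n_0$ such that $\Psi(p_ne^{-t\ell})\in V_*$ for all $n\ge n_0$ and $t\ge0$.
\end{lemma}
\begin{proof}
The Zariski closures of the sets $\{p_n:n\ge j\}$ decrease, so they are constant for $j\ge n_0$, say. Let $P$ be a polynomial vanishing on $V_*$. Group the monomials $p^{\mathbf i}$ of the power series $P\circ\Psi$ by their weight $\langle\mathbf i,\ell\rangle$. Since $\ell>0$, this gives
$$P\circ\Psi=g_0+g_1+\cdots\,,$$
where $g_j$ is a polynomial of pure weight $w_j$, and $w_0<w_1<\cdots\to\infty$. It suffices to show that each $g_j$ vanishes at $p_n$ for all large $n$, and hence for all $n\ge n_0$.

Assume this is known for $g_0,\ldots,g_{j-1}$. As $P(\Psi(p_n))=0$, we obtain from (\ref{asymp}) that $|g_j(p_n)|\le\exp(-(w_j+2c)\lambda^n)$ for some $c>0$ and all large $n$. Divide $g_j$ by one of its monomials. The result is a Laurent polynomial whose exponents lie in a finite set $J\subset\ell^\perp$, and whose value at $p_n$ is $O(e^{-c\lambda^n})$.

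Let $q_0$ be obtained from $p_0$ by replacing its $\xi$-coordinates by $1$, and put $\log q_n=B^n\log q_0$. Then $q_n$ is an $\F$-point. Because $B_2^2=B_2$, the ratio $p_n/q_n$ is independent of $n\ge1$. So our Laurent polynomial has the value $\mathbf c\cdot\mathbf w_n$ at $p_n$, where $\mathbf c$ is a fixed complex vector and $\mathbf w_n=(q_n^{\mathbf i})_{\mathbf i\in J}$. The transpose of $B$ has spectral radius less than $\kappa$ on $\ell^\perp$, so $h(\mathbf w_n)=O(\kappa^n)$.

The $\F$-span of $\{\mathbf w_i:i\ge n\}$ is a fixed space $H$ for large $n$. We claim that it is spanned by $\mathbf w_n,\ldots,\mathbf w_{n+K}$, with $K$ independent of $n$. Consider the Laurent polynomials
$$\sum_{\mathbf i\in J}b_{\mathbf i}\,q^{(B^{\mathsf T})^i\mathbf i}\qquad(i\ge0)$$
in the variables $b$ and $q$. By Noetherianity, the ideal they generate is generated by those with $i\le K$, for some $K$. So a linear form $b$ which annihilates $\mathbf w_n,\ldots,\mathbf w_{n+K}$ annihilates all later vectors, proving the claim.

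By Cramer's rule, any fixed $\mathbf w\in H$ is a combination of $\mathbf w_n,\ldots,\mathbf w_{n+K}$ with coefficients of height $O(\kappa^n)$. Therefore $|\mathbf c\cdot\mathbf w|\le\exp(O(\kappa^n)-c\lambda^n)\to0$. So $\mathbf c$ annihilates $H$, and $g_j(p_n)=0$ for all large $n$.
\end{proof}

For any fixed $n\ge n_0$, define
\begin{equation}\label{curve}
p(\tau)=\exp(\rho_n-\tau\ell)\,,\qquad M(\tau)=\Psi(p(\tau))\,,\qquad\operatorname{Re}\tau>0\,.
\end{equation}
By (\ref{zeromean}), $\sum_a\mu[a]\log|d_a(\tau)|<0$. Unique ergodicity then shows that gap sizes decay exponentially with age, locally uniformly in $\tau$. So $M(\tau)$ is well defined and holomorphic. Moreover $D(M(\tau))<0$, and $G(M(\tau))=0$ by (\ref{psidef}). Using Lemma \ref{raylemma} and analytic continuation, we conclude that
\begin{equation}\label{curveprops}
M(\lambda^n)=M^{[n]}\,,\qquad M(\tau)\in V_*\cap\D\quad\text{whenever }\operatorname{Re}\tau>0\,.
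\end{equation}

\subsection{Winding of the curve}

For real $\tau\ge0$ all the sizes given by $p(\tau)$ are positive, and they increase as $\tau$ decreases.

\begin{lemma}\label{diverge}
For $\tau=0$, either every non-empty clopen interval of $Y$ contains edges of infinite total size, or every such interval contains corners of infinite total size.
\end{lemma}
\begin{proof}
Suppose first that the sum over all gaps is finite. Then $d_{w(\gamma)}\to0$ as the age of $\gamma$ tends to infinity. Follow the $T$-orbit of $\min Y^{[j]}_a$ until it returns to $Y^{[j]}$, reading the word $\sigma^j(a)$. Each point of this orbit is either $y_*$ or the right endpoint of a gap. The gap is carried along by $T$, except when the point is some $\min Y_b$. In that case the next point is $\min TY_b$, which is either $y_*$ or the right endpoint of a primary edge.

The orbit starts at a corner or at $y_*$, and ends at an edge or at $y_*$. So it meets corners with ages decreasing to $0$, then possibly $y_*$, and then edges with ages increasing from $0$; either run may be absent. Apart from at most two letters, $\sigma^j(a)$ therefore consists of at most two words of the form $w(\gamma)$. Hence $d_{\sigma^j(a)}\to0$ as $j\to\infty$, for every $a$. But (\ref{zeromean}) gives
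$$\sum_a\mu[a]\log d_{\sigma^j(a)}=\lambda^j\sum_a\mu[a]\log d_a=0\,,$$
a contradiction.

So the total size of one type of gap is infinite. Let $I$ be a non-empty clopen interval. By minimality, $Y$ is covered by finitely many clopen intervals, each of which reads a single word until it is mapped onto a subinterval of $I$. Each such map multiplies the sizes of the given type by a constant. So the total size of this type inside $I$ is infinite.
\end{proof}

\begin{prop}\label{winds}
Let $u_*$ be the row vector of $y_*$. A continuous determination of the argument of $u_*M_1(\tau)$, for real $\tau>0$, tends to $+\infty$ as $\tau\to0$.
\end{prop}
\begin{proof}
Replace each gap by an interval whose length is its size. Then $F_{p(\tau)}$ extends to an absolutely continuous path in $SL_2(\R)$, each of whose columns $(f,g)^{\mathsf T}$ satisfies
$$f'=g,\ \ g'=0\ \text{ on edges,}\qquad f'=0,\ \ g'=-f\ \text{ on corners.}$$
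Both rows have non-decreasing argument, and the two arguments differ by less than $\pi$. By (\ref{psidef}), $u_*M_1(\tau)$ is the first row of $F_{p(\tau)}(Ty_*)$. The angle through which the first row turns between $y_*$ and $Ty_*$ is continuous in $\tau$, so it is enough to show that this angle tends to infinity.

Suppose that edges have infinite total size in Lemma \ref{diverge}. Take clopen intervals $I_1<I_2<I_3$. Let $e_1,e_3$ be the total edge sizes in $I_1,I_3$, and $c_2$ the total corner size in $I_2$. If $f$ has no zero from the start of $I_1$ to the end of $I_3$, then $\chi=g/f$ satisfies $\chi'=-\chi^2$ on edges and $\chi'=-1$ on corners. It follows that $\chi\le1/e_1$ at the end of $I_1$, and $\chi\ge-1/e_3$ at the start of $I_3$. Hence
$$c_2\le1/e_1+1/e_3\,.$$
As $\tau\to0$ the right side tends to $0$ while $c_2$ increases. So for small $\tau$, each of the two entries of the first row has a zero in this range.

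The interval $[y_*,Ty_*]$ contains arbitrarily many successive triples of this kind, so the turning tends to infinity. If instead corners have infinite total size, the same argument applies to the second row.
\end{proof}

\section{Minimal sets are periodic}\label{windingsection}

The determinants of $M^{[n]}$ tend to zero, so $V_*$ has an irreducible component $V$ of positive dimension. Let $V^\circ$ be the set of points of $V$ at which $V_*$ is smooth. Choose a subsequence of $(M^{[n]})$ which is generic in $V$, and apply Proposition \ref{vanishing}(a) with $X=\Sigma$ and $\theta_n=\sigma^n$. This yields $n\ge n_0$ such that $M^{[n]}\in V^\circ$, and $G=0$ near $M^{[n]}$ in $V(\C)$. We use this $n$ in (\ref{curve}).

Let $W$ be the connected component containing $M^{[n]}$ of the complex manifold
$$V^\circ(\C)\cap GL_2(\C)^k\cap\{D<0\}\,.$$
By (\ref{curveprops}) and analyticity, $M(\tau)\in V$ for all $\tau$, and $M(\tau)\in W$ outside a discrete subset of the half-plane.

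\begin{lemma}\label{continuation}
The function $G$ vanishes on $W$. In particular $W\subset\D$.
\end{lemma}
\begin{proof}
Let $\Omega\ne\emptyset$ be the interior of $\{G=0\}$ in $W$. If $\Omega\ne W$, then some coordinate ball in $\Omega$ has a boundary point $M\in W\setminus\Omega$. On the complex line through $M$ and the centre of the ball, $G$ is subharmonic and vanishes on a disc with $M$ on its boundary. A disc is non-thin at its boundary points \cite[\S3.8]{ransford}, so $G(M)=0>D(M)/2$. By Lemma \ref{domlemma}(b), $G$ is real-analytic near $M$. Hence $M\in\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{nowinding}
Along any loop of real tuples $M\in\D$ with positive determinants, the vector $u_*M_1$ has winding number zero.
\end{lemma}
\begin{proof}
Let $m_a$ be the degree of the loop $[u_*M_a]$ in the real projective line. Let $\omega(y)$ be the degree of the loop $e_M(x)$ from Lemma \ref{domlemma}(c), where $x$ is the itinerary of $y$. Invariance of $e_M$ gives $\omega(Ty)=\omega(y)+m_a$ for $y\in Y_a$. The function $\omega$ is continuous and integer-valued, so it is constant on $Y^{[j]}$ for large $j$. Summing along the return words $\sigma^j(a)$ shows that $B_0^j$ annihilates the vector $(m_a)$. As $B_0$ is invertible, $m_1=0$.
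\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
At $\tau=0$ the real curve $d(\tau)$ enters the region $\{\sum_a\mu[a]\log d_a<0\}$ transversally to its smooth boundary. So this region contains an open Euclidean ball $\Delta$ with $d(\tau)\in\Delta$ for all small $\tau>0$. The set
$$\{M\in V^\circ(\R):(\det M_a)_a\in\Delta\}$$
is semialgebraic, so has finitely many connected components. One of them, $\mathcal E$ say, contains points $M(\tau_j)\in W$ with $\tau_j\to0$. Then $\mathcal E\subset W\subset\D$.

Cover the circle of arguments by four open half-circles. Their preimages in $\mathcal E$ under $M\mapsto\arg(u_*M_1)$ are semialgebraic, so have finitely many path components. Hence any two points of $\mathcal E$ are joined by a path in $\mathcal E$ along which this argument changes by at most a fixed constant.

Join $M(\tau_1)$ to $M(\tau_j)$ by such a path, and return along the curve $M(\tau)$. By (\ref{curveprops}), this loop satisfies the hypotheses of Lemma \ref{nowinding}. So the change in $\arg(u_*M_1(\tau))$ between $\tau_1$ and $\tau_j$ is bounded independently of $j$. This contradicts Proposition \ref{winds}.
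\end{proof}

\section{Invariant polygons and decidability}\label{polygonsection}

\subsection{Orbits near a periodic orbit}

Fix a periodic calibrated orbit $(\hat\omega_n,\hat y_n)$. Let $q$ be twice its period, so that products of $q$ consecutive matrices along it have positive determinant. A \emph{stretch} of another calibrated orbit or half-orbit is an interval of times on which its letters agree with those of some shift of $\hat\omega$. We align the periodic orbit accordingly.

\begin{lemma}\label{stretch}
There is $L$ with the following property. Suppose a calibrated orbit or half-orbit, with $[u_n]\in\overline U$ for all $n$, has a stretch of length at least $L$ which is preceded by a disagreement of letters. Then $\alpha(\hat y_n,y_n)$ or $\beta(\hat y_n,y_n)$ vanishes throughout the stretch.
\end{lemma}
\begin{proof}
Otherwise there are stretches, with lengths tending to infinity, on which both quantities are non-zero. Passing to a subsequence, we may assume that they all start at time $0$ with the same phase, preceded by the same letter $i\ne\hat\omega_{-1}$. Let $y'$ be the point reached at a multiple of $q$ near the middle of the stretch. By (\ref{contract}), after changing signs we have $y'\to\hat y_0$. We may also assume that $\alpha(\hat y_0,y_0)$ has constant sign, say positive, and that $y_0\to y_\infty$. Then $v_\infty=\hat v_0$.

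We claim that $\alpha(\hat y_0,y_\infty)>0$. If not, then directions $[u_0]\ne[\hat u_0]$ in $\overline UA_i$ converge to $[\hat u_0]$. So $UA_i\subset U$ contains a one-sided neighbourhood of $[\hat u_0]$. Applying $A_{\hat\omega_0}\cdots A_{\hat\omega_{q-1}}$ shows that $UA_{\hat\omega_{-1}}$ contains a neighbourhood on the same side. This contradicts the open set condition.

Now $\alpha(\hat y_0,y')>0$ by (\ref{contract}), so $\beta(\hat y_0,y')>0$ by (\ref{noncross}). Hence $\beta(y',y_\infty)=-\beta(\hat y_0,y')<0$. But eventually $\alpha(y',y_\infty)>0$, contradicting (\ref{noncross}).
\end{proof}

\begin{lemma}\label{finitelymany}
There are only finitely many periodic calibrated orbits.
\end{lemma}
\begin{proof}
Otherwise distinct periodic orbits converge, as sets, to a compact invariant set. By Theorem \ref{periodic} this contains a periodic orbit $(\hat\omega_n,\hat y_n)$. So periodic orbits with other letter sequences have arbitrarily long stretches preceded by a disagreement. By Lemma \ref{stretch}, one of them has $[u_n]=[\hat u_n]$ or $[v_n]=[\hat v_n]$ at some time. Taking a common period, we find two distinct words of equal length whose matrices fix the same direction in $\overline U$, or in $\overline{U'}$. Their four concatenations violate (\ref{atmosttwo}).
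\end{proof}

\begin{prop}\label{polygon}
There is a convex polygon $\Pi=-\Pi$ with $\Pi A_i\subset\Pi$ for all $i$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of row vectors on periodic calibrated orbits. It is symmetric, non-empty by Theorem \ref{periodic}, and finite by Lemma \ref{finitelymany}. Let $\Pi_n$ be the convex hull of $\{uA_w:u\in\mathcal P,\ |w|\le n\}$, and let $\Pi$ be the closure of $\bigcup_n\Pi_n$. Then $\Pi$ lies in the unit ball, and has interior by irreducibility. So $\Pi$ is the unit ball of a new extremal norm, with $\mathcal P\subset\partial\Pi$. Every row vector fixed by a product is a multiple of an element of $\mathcal P$, so the new norm gives the same set $\mathcal P$. We now work with this norm.

If $\Pi_n=\Pi_{n-1}$ for some $n$, then $\Pi=\Pi_n$ and we are done. Otherwise, note that the condition $uA_w\notin\Pi_{|w|-1}$ passes to non-empty prefixes of $w$. By K\"onig's lemma there is a sequence $u_{n+1}=u_nA_{\omega_n}$ with $u_0\in\mathcal P$ and
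\begin{equation}\label{new}
u_n\notin\Pi_{n-1}\quad\text{for all }n\ge1\,.
\end{equation}
The norms $\|u_n\|$ are non-increasing, and each compact subset of the interior of $\Pi$ lies in some $\Pi_n$. So $\|u_n\|=1$ for all $n$. By compactness the sequence extends to a calibrated half-orbit, and $[u_n]\in\overline U$ for all $n$.

By Theorem \ref{periodic} its limit set contains a periodic orbit $(\hat\omega_n,\hat y_n)$. Either the half-orbit has an infinite stretch, on which $\beta$ vanishes by (\ref{contract}), or Lemma \ref{stretch} applies to arbitrarily long stretches. In both cases $\alpha$ or $\beta$ vanishes on a stretch of length greater than $q$.

If $\alpha$ vanishes, then $u_n=\pm\hat u_n\in\Pi_0$ for some $n\ge1$, contradicting (\ref{new}). If $\beta$ vanishes, we may choose signs so that $v_n=\hat v_n$. Then $u_n-\hat u_n$ is a multiple of $\hat v_n^\perp$, and (\ref{diagonal}) shows that $u_{n+q}$ lies on the segment from $\hat u_n$ to $u_n$. Thus $u_{n+q}\in\Pi_n$, again contradicting (\ref{new}).
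\end{proof}

\subsection{Proofs of the main results}\label{finalsubsection}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, we may divide by $r(\A)>0$ and assume $r(\A)=1$. Theorem \ref{periodic} gives a periodic calibrated orbit, hence a product with eigenvalue $1$, so (ii) holds. Proposition \ref{polygon} gives (iii).

Clearly (ii) implies (i). Suppose (iii) holds with a polygon having $2n$ vertices. Then $r(\A)$ is the least $t>0$ for which some symmetric convex $2n$-gon satisfies $\Pi A_i\subset t\Pi$ for all $i$. By Tarski's quantifier elimination this number is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
For $n=1,2,\ldots$, test the following statements, each of which is decidable by Tarski's theorem:
\begin{itemize}
\item[(a)] all products of length $n$ have Euclidean operator norm less than $1$;
\item[(b)] some product of length at most $n$ has spectral radius greater than $1$;
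\item[(c)] some non-empty product of length at most $n$ has spectral radius $1$, and some symmetric convex polygon with at most $2n$ vertices is mapped into itself by every $A_i$.
\end{itemize}
They imply $r(\A)<1$, $r(\A)>1$ and $r(\A)=1$ respectively. If $r(\A)\ne1$, then (a) or (b) eventually holds by (\ref{jsr}). If $r(\A)=1$, then (c) eventually holds by Theorem \ref{main}. The family is stable exactly in case (a), and bounded exactly in cases (a) and (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{barabanov} N. E. Barabanov, Lyapunov indicator of discrete inclusions I--III, {\it Autom. Remote Control}, {\bf 49} (1988).

\bibitem{bw} M. A. Berger \& Y. Wang, Bounded semigroups of matrices, {\it Linear Algebra Appl.}, {\bf 166} (1992), 21--27.

\bibitem{btt} V. D. Blondel, J. Theys \& J. N. Tsitsiklis, When is a pair of matrices stable?, Problem 10.2 in {\it Unsolved Problems in Mathematical Systems and Control Theory}, Princeton Univ. Press, 2004, 304--308.

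\bibitem{btv} V. D. Blondel, J. Theys \& A. A. Vladimirov, An elementary counterexample to the finiteness conjecture, {\it SIAM J. Matrix Anal. Appl.}, {\bf 24} (2003), 963--970.

\bibitem{bt} V. D. Blondel \& J. N. Tsitsiklis, The boundedness of all products of a pair of matrices is undecidable, {\it Systems Control Lett.}, {\bf 41} (2000), 135--140.

\bibitem{bg} J. Bochi \& N. Gourmelon, Some characterizations of domination, {\it Math. Z.}, {\bf 263} (2009), 221--231.

\bibitem{br} J. Bochi \& M. Rams, The entropy of Lyapunov-optimizing measures of some matrix cocycles, {\it J. Mod. Dyn.}, {\bf 10} (2016), 255--286.

\bibitem{bogu} E. Bombieri \& W. Gubler, {\it Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{bonahon} F. Bonahon, Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form, {\it Ann. Fac. Sci. Toulouse Math.}, {\bf 5} (1996), 233--297.

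\bibitem{bm} T. Bousch \& J. Mairesse, Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture, {\it J. Amer. Math. Soc.}, {\bf 15} (2002), 77--111.

\bibitem{cgsz} A. Cicone, N. Guglielmi, S. Serra-Capizzano \& M. Zennaro, Finiteness property of pairs of $2\times2$ sign-matrices via real extremal polytope norms, {\it Linear Algebra Appl.}, {\bf 432} (2010), 796--816.

\bibitem{gp} N. Guglielmi \& V. Protasov, Exact computation of joint spectral characteristics of linear operators, {\it Found. Comput. Math.}, {\bf 13} (2013), 37--97.

\bibitem{hmst} K. G. Hare, I. D. Morris, N. Sidorov \& J. Theys, An explicit counterexample to the Lagarias--Wang finiteness conjecture, {\it Adv. Math.}, {\bf 226} (2011), 4667--4701.

\bibitem{jb} R. M. Jungers \& V. D. Blondel, On the finiteness property for rational matrices, {\it Linear Algebra Appl.}, {\bf 428} (2008), 2283--2295.

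\bibitem{koz90} V. S. Kozyakin, Algebraic unsolvability of problem of absolute stability of desynchronized systems, {\it Autom. Remote Control}, {\bf 51} (1990), 754--759.

\bibitem{lw} J. C. Lagarias \& Y. Wang, The finiteness conjecture for the generalized spectral radius of a set of matrices, {\it Linear Algebra Appl.}, {\bf 214} (1995), 17--42.

\bibitem{lask} P. Laskawiec, Partial classification of spectrum maximizing products for pairs of $2\times2$ matrices, arXiv:2406.16680.

\bibitem{ln} M. Laurent \& A. Nogueira, Rotation number of contracted rotations, {\it J. Mod. Dyn.}, {\bf 12} (2018), 175--191.

\bibitem{lenz} D. Lenz, Uniform ergodic theorems on subshifts over a finite alphabet, {\it Ergodic Theory Dynam. Systems}, {\bf 22} (2002), 245--255.

\bibitem{nishioka} K. Nishioka, {\it Mahler functions and transcendence}, Lecture Notes in Math. 1631, Springer, 1996.

\bibitem{ps} G. Panti \& D. Sclosa, The finiteness conjecture holds in $(\mathrm{SL}_2\Z_{\ge0})^2$, {\it Nonlinearity}, {\bf 34} (2021), 5234--5260.

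\bibitem{mortality} T. Quartz, I. O. Shevchenko, H. De Sterck \& J. Liu, Mortality is undecidable for $2\times2$ integer matrices, arXiv:2611.06562.

\bibitem{ransford} T. Ransford, {\it Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem{rauzy} G. Rauzy, \'Echanges d'intervalles et transformations induites, {\it Acta Arith.}, {\bf 34} (1979), 315--328.

\bibitem{rs} G.-C. Rota \& G. Strang, A note on the joint spectral radius, {\it Indag. Math.}, {\bf 22} (1960), 379--381.

\bibitem{ruelle} D. Ruelle, Analyticity properties of the characteristic exponents of random matrix products, {\it Adv. Math.}, {\bf 32} (1979), 68--80.

\bibitem{sll} I. O. Shevchenko, J. Liu \& X. Liu, Uniform stability of continuous-time switched linear systems is undecidable, arXiv:2612.44214.

\bibitem{survivor} {\it Survivor sets with a time-dependent forbidden word}, preprint, arXiv:2612.37324.

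\bibitem{viana} M. Viana, Ergodic theory of interval exchange maps, {\it Rev. Mat. Complut.}, {\bf 19} (2006), 7--100.

\bibitem{zs} O. Zariski \& P. Samuel, {\it Commutative algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
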